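\documentclass[11pt,letterpaper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{exa}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\Hn}{\mathcal{H}^n}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[The Fefferman--Stein inequality on hyperbolic spaces]{A short proof of the Fefferman--Stein inequality on hyperbolic spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the endpoint Fefferman--Stein inequality of Antezana and Ombrosi for the centered maximal function on hyperbolic space. Comparing the given function with one positive harmonic function yields a pointwise bound for the characteristic function of the level set. The weighted inequality then follows from H\"older's inequality and a geometric series. The argument also gives the optimal order of growth of the constant.
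\end{abstract}

\maketitle

\section{Introduction}

Let $\Hn$, $n\ge2$, be the hyperbolic space of curvature $-1$, with distance $d$ and volume $\mu$. We write $B(x,r)$ for the open ball with center $x$ and radius $r$, and $V(r)$ for its volume. The ball averages and the centered maximal function of $f$ are
\[
A_rf(x)=\frac1{V(r)}\int_{B(x,r)}|f|\,d\mu,\qquad Mf(x)=\sup_{r>0}A_rf(x).
\]
Although $V$ grows exponentially, $M$ is of weak type $(1,1)$. This is a theorem of Str\"omberg \cite{Str}, and this note concerns its two-weight version.

\subsection{The Fefferman--Stein inequality}
A weight is a measurable function $w\geq0$, and $w(E)=\int_Ew\,d\mu$. In $\R^n$, Fefferman and Stein \cite{FS} proved that $M$ maps $L^1(Mw)$ into $L^{1,\infty}(w)$. Antezana and Ombrosi \cite{AO} found that this fails in $\Hn$, but becomes true when $Mw$ is replaced by
\[
M_sw=M(w^s)^{1/s},\qquad s>1.
\]
We prove their result \cite[Theorem 1.1]{AO} in the following form, where $s'=s/(s-1)$.

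\begin{thm}\label{FS}
There is a constant $C_n$, depending only on $n$, such that for every $s>1$, every weight $w$, every measurable $f$ and every $\lambda>0$,
\begin{equation}\label{eq:FS}
w\big(\{x\in\Hn: Mf(x)>\lambda\}\big)\le \frac{C_n\,s'}{\lambda}\int_{\Hn}|f|\,M_sw\,d\mu .
\end{equation}
\end{thm}

The statement in \cite{AO} has an unspecified constant that tends to infinity as $s\to1$. Example \ref{example} shows that $s'$ is the exact order of the best constant. Str\"omberg's theorem for $\Hn$ is the case $w=1$, and it is not used in the proof.

\subsubsection*{About the proof of Theorem \ref{FS}}
The proof in \cite{AO} follows a scheme devised for trees by Naor and Tao \cite{NT} and adapted to weights by Ombrosi, Rivera-R\'{\i}os and Safe \cite{ORS}. It first bounds $\int_FA_r(\chi_E)\,w\,d\mu$ for arbitrary sets $E,F$, by cutting both into annuli, estimating intersections of balls and optimizing a double sum. A smoothed version of $f$ is then split into level sets, and a pigeonhole argument gives a distributional inequality for each $A_r$. After summing in $r$, the smoothing is removed with Kolmogorov's inequality and the unweighted theorem. This approach was carried over to harmonic $NA$ groups by Ganguly, Rana and Sarkar \cite{GRS}, and to fractional operators on trees by Iba\~nez-Firnkorn and Recchi \cite{IR}. For one-weight inequalities, which we do not consider, see \cite[Theorem 1.2]{AO} and the recent work of Rana \cite{Ra}.

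The scheme of Naor and Tao discards the part of $f$ lying below a constant, which is harmless because averages preserve constants. Our observation is that averages also preserve the harmonic function $h(y)=y_n^{n-1}$ of the half-space model. So, when estimating $Mf(x)$, we may discard the part of $f$ lying below $h/h(x)$. After this, a mass $m$ located at $z$ is seen only from the horoball
\[
\{x:\ m\,h(x)>h(z)\},
\]
which fills an exponentially small fraction of the large balls centered at $z$. The outcome is a pointwise inequality that involves no weight (Lemma \ref{pointwise}), and it only remains to integrate it against $w$. The two-set estimate, the optimization, the level sets, the pigeonhole argument and Kolmogorov's inequality are no longer needed.

The other ingredients have precedents. The use of H\"older's inequality on a small portion of a ball comes from \cite{ORS,AO}, and the cut-off at the volume of the ball from \cite{NT}. Essentially the same geometric series as ours ends the proofs in \cite{ORS,AO,IR}. Our horoball estimate is a limiting form of \cite[Proposition 2.1]{AO}, although here it is proved by a single integration. Horospherical coordinates are central in \cite{Str}, and testing radial operators on powers of $h$ goes back to Herz \cite{Her}.

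\subsection{Organization of the paper}
Section \ref{geo} contains the two properties of $h$ that we need, and Section \ref{main} the proof of Theorem \ref{FS}. Section \ref{sec:example} shows that the constant is sharp. The appendix recalls why harmonic functions have the mean value property. The constants implicit in $\lesssim$ and $\sim$ depend only on $n$.

\section{Geometric results}\label{geo}

\subsection{The hyperbolic space}
We work in the half-space $\{x=(x',x_n):x'\in\R^{n-1},\ x_n>0\}$ with the metric $|dx|^2/x_n^2$. The volume, the distance and the Laplace--Beltrami operator are given by
\begin{equation}\label{model}
d\mu=\frac{dx}{x_n^{n}},\qquad
\cosh d(x,y)=1+\frac{|x-y|^2}{2x_ny_n},\qquad
\Delta u=x_n^n\sum_{i=1}^n\partial_i\big(x_n^{2-n}\partial_iu\big).
\end{equation}
Throughout,
\[
\kappa=e^{n-1},\qquad h(x)=x_n^{n-1}.
\]
Since $V(r)$ is a constant multiple of $\int_0^r(\sinh t)^{n-1}dt$, we have $V(r)\sim r^n$ for $r\le6$ and $V(r)\sim\kappa^r$ for $r\ge1$.

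\subsection{Two properties of the function $h$}

\begin{prop}\label{height}
For every $z\in\Hn$, $r>0$ and $m>0$,
\begin{gather}
\int_{B(z,r)}h\,d\mu=V(r)\,h(z),\label{mean}\\
\mu\big(\{x\in B(z,r):\ m\,h(x)>h(z)\}\big)\lesssim (m\kappa^r)^{1/2}.\label{horoball}
\end{gather}
\end{prop}

\begin{proof}
Since $x_n^{2-n}\partial_nh$ is constant, $\Delta h=0$. Thus \eqref{mean} is the mean value property (see Appendix \ref{app}).

Let $x$ belong to the set in \eqref{horoball}. Then $x_n>t_0:=z_nm^{-1/(n-1)}$, and the distance formula gives $|x'-z'|^2\le x_nz_ne^r$. Integrating first in $x'$, we bound the measure of the set by a constant times
\[
\int_{t_0}^\infty(tz_ne^r)^{\frac{n-1}2}\,\frac{dt}{t^n}
=\frac2{n-1}\Big(\frac{z_ne^r}{t_0}\Big)^{\frac{n-1}2}
=\frac2{n-1}\,(m\kappa^r)^{1/2}.\qedhere
\]
\end{proof}

\section{Proof of the main result}\label{main}

By monotone convergence we may assume that $f$ is non-negative and bounded. We have $Mf=\max\{M^{loc}f,M^{far}f\}$, where
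\[
M^{loc}f=\sup_{0<r\le1}A_rf,\qquad M^{far}f=\sup_{r>1}A_rf.
\]

Let $Z\subset\Hn$ be a maximal set of points at mutual distances at least $1$. The balls $B(z,\frac12)$, $z\in Z$, are disjoint, so $Z$ is countable. The balls $B(z,1)$ cover $\Hn$, so we can partition $\Hn$ into Borel sets $Q_z\subseteq B(z,1)$. For $z\in Z$ and integers $k\ge1$, put
\[
m_z=\int_{Q_z}f\,d\mu,\qquad S_{z,k}=\{x\in B(z,k):\ m_z\,h(x)>h(z)\}.
\]

\begin{lem}\label{pointwise}
There is $\lambda_0>0$, depending only on $n$, such that
\begin{equation}\label{eq:pointwise}
\chi_{\{M^{far}f>\lambda_0\}}\le\sum_{z\in Z}\sum_{k\ge1}\min\{1,m_z\kappa^{-k}\}\,\chi_{S_{z,k}}.
\end{equation}
\end{lem}

\begin{proof}
Suppose that $A_rf(x)>\lambda_0$ for some $r>1$. Let $k=\lceil r\rceil+1$ and $Z'=Z\cap B(x,k)$. The sets $Q_z$ with $z\in Z'$ cover $B(x,r)$, so
\[
\sum_{z\in Z'}m_z>\lambda_0V(r)\ge c_1\lambda_0\,\kappa^k.
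\]
On the other hand, applying \eqref{mean} to the disjoint balls $B(z,\frac12)$ and then to $B(x,k+\frac12)$, we get
\[
\sum_{z\in Z'}\frac{h(z)}{h(x)}
=\frac1{V(\frac12)\,h(x)}\sum_{z\in Z'}\int_{B(z,\frac12)}h\,d\mu
\le\frac{V(k+\frac12)}{V(\frac12)}\le c_2\,\kappa^k.
\]
Here $c_1,c_2>0$ depend only on $n$. Take $\lambda_0=(c_2+1)/c_1$. The points $z\in Z'$ with $m_z\le h(z)/h(x)$ carry total mass at most $c_2\kappa^k$, so the remaining points of $Z'$ carry mass at least $\kappa^k$. These are exactly the $z\in Z$ for which $x\in S_{z,k}$. Hence
\[
\sum_{z\in Z}m_z\kappa^{-k}\,\chi_{S_{z,k}}(x)\ge1.
\]
This inequality remains true if each term larger than $1$ is replaced by $1$, and \eqref{eq:pointwise} follows.
\end{proof}

\subsection{Proof of Theorem \ref{FS}}
Multiplying $f$ by $\lambda_0/\lambda$, we may assume that $\lambda=\lambda_0$.

\subsubsection*{Large radii}
Fix $z\in Z$ with $m_z>0$, and write $t_k=m_z\kappa^{-k}$ and $\eps=\frac1{2s'}<\frac12$. If $y\in Q_z$, then $S_{z,k}\subseteq B(y,k+1)$. By H\"older's inequality and \eqref{horoball},
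\[
w(S_{z,k})\le\mu(S_{z,k})^{1/s'}\,V(k+1)^{1/s}\,M_sw(y)
\lesssim(m_z\kappa^k)^{\eps}\,\kappa^{k(1-2\eps)}M_sw(y).
\]
The last expression equals $m_z\,t_k^{\eps-1}M_sw(y)$. Since $(t_k)$ is a geometric progression with ratio $1/\kappa\le1/e$, separating the terms with $t_k\le1$ from those with $t_k>1$ gives
\[
\sum_{k\ge1}\min\{1,t_k\}\,t_k^{\eps-1}
\le\sum_{k\ge1}\min\{t_k^{\eps},t_k^{-\eps}\}
\le\frac2{1-e^{-\eps}}\le6s'.
\]
Therefore, integrating \eqref{eq:pointwise} against $w$,
\[
w(\{M^{far}f>\lambda_0\})\lesssim s'\sum_{z:\,m_z>0}m_z\inf_{Q_z}M_sw\le s'\int_{\Hn}f\,M_sw\,d\mu.
\]

\subsubsection*{Small radii}
Here the classical argument applies. We use the basic covering lemma \cite[Theorem 1.2]{Hei}: in a separable metric space, every family of balls with bounded radii has a countable disjoint subfamily whose fivefold dilates cover the union of the family. It provides disjoint balls $B_i=B(x_i,r_i)$, with $r_i\le1$ and $\int_{B_i}f\,d\mu>\lambda_0V(r_i)$, such that the balls $B(x_i,5r_i)$ cover $\{M^{loc}f>\lambda_0\}$. For $y\in B_i$ we have $B(x_i,5r_i)\subseteq B(y,6r_i)$, and $V(6r_i)\lesssim V(r_i)$. Hence
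\[
w(\{M^{loc}f>\lambda_0\})\le\sum_iw\big(B(x_i,5r_i)\big)
\lesssim\sum_iV(r_i)\inf_{B_i}Mw\lesssim\int_{\Hn}f\,Mw\,d\mu.
\]
Since $Mw\le M_sw$ and $s'>1$, adding the two estimates proves \eqref{eq:FS}.\qed

\section{An example}\label{sec:example}

The function $h$ also shows that the factor $s'$ cannot be improved. The following is a horospherical variant of \cite[Example 4.1(1)]{AO}. Powers of $h$ also appear as weights in \cite[Theorem E]{Ra}.

\begin{exa}\label{example}
Let $s\ge1$ and $w=h^{1/s}$. By \eqref{mean}, $M_sw=w$. For $R>1$, let $f_R$ be the characteristic function of $\{y:|y'|<2R,\ 1<y_n<2\}$, so that
\[
\int_{\Hn}f_R\,M_sw\,d\mu\lesssim R^{n-1}.
\]
Take $x$ with $|x'|<R$ and $1<x_n<R$, and define $r$ by $\cosh r=1+x_n$. Then $V(r)\sim x_n^{n-1}$. The set $\{y:|y'-x'|<x_n,\ 1<y_n<2\}$ has measure comparable to $x_n^{n-1}$, and $f_R=1$ on it. Its points satisfy $|x-y|^2<2x_n^2$, so it lies in $B(x,r)$ by \eqref{model}. Thus $Mf_R(x)>c$ for some $c>0$ depending only on $n$, and
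\[
w(\{Mf_R>c\})\gtrsim R^{n-1}\int_1^Rt^{\frac{n-1}s-n}\,dt.
\]
If $s>1$, the integral tends to $s'/(n-1)$ as $R\to\infty$. Together with Theorem \ref{FS}, this shows that the best constant in \eqref{eq:FS} is comparable to $s'$. In particular, it tends to infinity as $s\to1$.

If $s=1$, the integral equals $\log R$, while $Mw=w$. This recovers the fact, shown in \cite{AO}, that $M_sw$ cannot be replaced by $Mw$ or by any iterate $M\cdots Mw$.
\end{exa}

\appendix

\section{The mean value property}\label{app}

Let $u$ be smooth with $\Delta u=0$, and let $\phi(r)$ be its mean over the sphere $\partial B(z,r)$. In geodesic polar coordinates about $z$, the area element is $(\sinh r)^{n-1}d\theta$, so $\phi(r)$ is the mean of $u(r,\theta)$ over $\theta\in S^{n-1}$. Hence $\phi'(r)$ is the mean of the normal derivative of $u$ over $\partial B(z,r)$, which vanishes by the divergence theorem. So $\phi$ is constantly equal to $u(z)$, and integration in the radius gives $\int_{B(z,r)}u\,d\mu=V(r)\,u(z)$.

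\end{document}
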